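\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ball}{Ball}
\def\phi{\varphi}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\title{A rank gap for prosolvable closures in free groups}
\author{Claude}
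\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The closure of a finitely generated subgroup $S$ of a free group $F$ in the \emph{prosolvable topology} is again finitely generated, but no algorithm for computing it is known.

We prove that either $S$ is closed or the rank of its closure is at most $\rk S-2$. In particular, every subgroup generated by three elements is closed, which solves the closure problem for these subgroups. We deduce this from a theorem about the group algebra of $F$ over $\overline{\mathbb F}_p$: every nonzero module with $m$ generators and at most $m+1$ relations has a nonzero finite-dimensional quotient on which $F$ acts through a finite solvable group. The bound $m+1$ is optimal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A recurring question about an infinite group is how much of its subgroup structure can be seen in finite quotients of a prescribed kind. Let $\mathbf V$ be a class of finite groups closed under subgroups, quotients and finite direct products. The \emph{pro-$\mathbf V$ topology} on a group $G$ is the coarsest topology in which all homomorphisms from $G$ to groups in $\mathbf V$ are continuous. Thus an element $g$ lies outside the closure of a subgroup $S$ exactly when one of these homomorphisms sends $g$ outside the image of $S$.

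Let $F$ be a free group of finite rank and let $S\le F$ be finitely generated. If $\mathbf V$ consists of all finite groups, then $S$ is closed, by a theorem of M.~Hall~\cite{Ha}. For smaller classes this fails, and the \emph{closure problem} asks for an algorithm which computes the closure of $S$. The problem arises in finite semigroup theory, and in extending partial permutations of a finite set to permutations generating a group in $\mathbf V$; see \cite{RZ,MSW}. Ribes and Zalesskii~\cite{RZ} solved it for $p$-groups, and Margolis, Sapir and Weil~\cite{MSW} solved it for nilpotent groups.

For the class of finite solvable groups the problem has remained open. We call the corresponding topology \emph{prosolvable} and write $\cl(S)$ for the closure of $S$ in it. It is known~\cite{RZ} that $\rk\cl(S)\le\rk S$. Cyclic subgroups are closed, and in fact they are closed in the pronilpotent topology~\cite{MST2}. Marion, Silva and Tracey~\cite{MST1} showed that closedness and density are decidable for the class of finite metabelian groups. No bound on the derived length is enough to describe $\cl(S)$, even when $S$ has rank two. Indeed, if $d\ge2$ and $u\ne1$ lies in the $d$-th derived subgroup of $F(a,b)$, then the proper subgroup $\langle au,b\rangle$ maps onto every quotient of $F(a,b)$ of derived length at most $d$.

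Our main result says that a subgroup which is not closed loses at least two in rank on passing to its closure:

\begin{theor}\label{thm:A}
Let $F$ be a free group of finite rank and let $S\le F$ be finitely generated. Then either $S$ is closed in the prosolvable topology, or
\[
\rk\cl(S)\le \rk S-2 .
\]
\end{theor}

Thus $S$ is closed unless it lies in a subgroup of rank at most $\rk S-2$. The latter condition can be checked by listing the quotients of the Stallings graph of $S$. It never holds in small rank, and we obtain:

\begin{theor}\label{thm:B}
Let $F$ be a free group of finite rank and let $S\le F$ be generated by three elements. Then for every $g\in F\setminus S$ there is a homomorphism $\pi$ from $F$ to a finite solvable group with $\pi(g)\notin\pi(S)$.
\end{theor}

By a criterion of Coulbois, Sapir and Weil~\cite{CSW}, it follows that every embedding of a free group of rank three in $F$ extends to an embedding of the prosolvable completions. Some bound on the rank is necessary, since $F(a,b)$ has a proper dense subgroup of rank six (Example~\ref{ex:sharp}). We do not solve the closure problem in general: it remains open for subgroups of rank four and higher that are not covered by Theorem~\ref{thm:A}.

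Theorem~\ref{thm:A} is derived from the following ``Nullstellensatz'' for the group algebra of $F$, in which the zeros are required to be solvable representations:

\begin{theor}\label{thm:C}
Let $p$ be a prime, let $k=\overline{\mathbb F}_p$, and let $F$ be a nontrivial free group of finite rank. Let $M$ be a nonzero right $kF$-module presented by $m$ generators and at most $m+1$ relations.

Then $M$ has a nonzero finite-dimensional quotient on which $F$ acts through a finite solvable group.
\end{theor}

For every $p$ the statement becomes false if $m+2$ relations are allowed; see again Example~\ref{ex:sharp}.

The proof of Theorem~\ref{thm:C} goes as follows. We look for a homomorphism from $M$ to a monomial representation. After linearizing the presentation, this means attaching a point of a fixed projective space to every vertex of a finite Schreier graph of $F$, subject to a matching condition along every edge. In the hardest case there are exactly as many equations as unknowns, and the solution has to avoid the loci where the matching conditions degenerate.

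The equations are easy to solve on the Cayley tree. In Section~\ref{sect:systems} we reduce to a situation in which their linearization at a generic solution on the tree satisfies a semistability condition. In Section~\ref{sect:diagrams} we use this condition to find a \emph{height function} on the tree, equivariant under a normal subgroup of $2$-power index, such that an error in any linearized equation can be pushed both upwards and downwards. In Section~\ref{sect:solutions} we pass to the associated infinite cyclic cover and solve the nonlinear equations there one edge at a time, in order of height. Finally, Hrushovski's theorem on correspondences and the Frobenius map~\cite{Hr,Va} converts arbitrarily long solutions into a periodic one.

Several ingredients have precedents. The result of Section~\ref{sect:diagrams} is a semilinear relative of the virtual fibering theorems of Agol~\cite{Ag} and Kielak~\cite{Ki}. We prove it directly, combining a descent through a tower of covers, as in \cite{Ag}, with the modification of filtrations familiar from Langton's semistable reduction~\cite{La} and from Hirai's work on Dieudonn\'e determinants~\cite{Hi}. Our use of the excess of a subdiagram is close to Friedman's treatment of sheaves on graphs~\cite{Fr}. Frobenius-twisted fixed points were used to construct finite quotients of groups by Borisov and Sapir~\cite{BS}. Ovchinnikov, Pogudin and Scanlon~\cite{OPS} applied Hrushovski's theorem to difference equations that have arbitrarily long partial solutions.

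Section~\ref{sect:op} lists some questions which our method leaves open.

\section{Preliminaries}

\subsection{Graphs and coverings}

\begin{conv}[Graphs]
Let $F$ be the free group with finite basis $\cA$ and put $N=|\cA|$. The \emph{Cayley tree} $T$ has vertex set $F$, with an edge from $g$ to $ga$ for all $g\in F$ and $a\in\cA$. The group $F$ acts on $T$ on the left.

For $K\le F$ the vertices of the \emph{Schreier graph} $K\backslash T$ form a right $F$-set. Its edges are the pairs $e=(v,a)$, with origin $o(e)=v$ and terminus $va$. We identify a set of vertices with the subgraph that it spans. The ball of radius $r$ about $v$ is denoted $\Ball(v,r)$.
\end{conv}

\begin{notation}\label{not:tower}
Put $H_0=F$ and let $H_{i+1}$ be generated by the squares of the elements of $H_i$. Each $H_i$ is normal in $F$, each $F/H_i$ is a finite $2$-group, and $\bigcap_iH_i=1$. In particular, the girth of $H_i\backslash T$ tends to infinity. Since $H_i/H_{i+1}$ is the mod $2$ abelianization of the free group $H_i$, every element of $H_i\setminus H_{i+1}$ survives under some homomorphism $H_i\to\Z$.
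\end{notation}

\subsection{The prosolvable topology}

We need the following standard fact, which holds because the class of finite solvable groups is closed under extensions.

\begin{prop}[\cite{RZ,MSW}]\label{prop:RZ}
Let $S\le F$ be finitely generated. Then $\cl(S)$ is finitely generated, and the prosolvable topology of $F$ induces the prosolvable topology on $\cl(S)$.
\end{prop}

\subsection{Varieties and correspondences}

\begin{conv}[Generic points]
Throughout, $k=\overline{\mathbb F}_p$ and varieties are defined over $k$. We fix an algebraically closed extension $\Omega$ of $k$ of infinite transcendence degree. An $\Omega$-point of an irreducible variety is \emph{generic} if it lies in no proper closed subset defined over $k$. Any two generic points are conjugate under an automorphism of $\Omega$ over $k$, and dominant morphisms send generic points to generic points.
\end{conv}

The next statement is due to Hrushovski~\cite{Hr}. We quote it in the form proved by Varshavsky.

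\begin{prop}[{\cite[Theorem~0.1]{Va}}]\label{prop:Hr}
Let $X$ and $C$ be irreducible varieties, with $X$ defined over $\mathbb F_q$, and let $c_1,c_2:C\to X$ be dominant morphisms. Let $\Phi$ be a sufficiently high power of the $q$-Frobenius map of $X$. Then there is $c\in C(k)$ with $c_2(c)=\Phi(c_1(c))$.
\end{prop}

For a closed subset $C\subseteq X\times X$, a \emph{$C$-chain} is a sequence $(x_n)$ in $X(k)$ such that $(x_n,x_{n+1})\in C$ for all consecutive indices.

\begin{lem}\label{lem:periodic}
Let $X$ be a variety and let $C\subseteq X\times X$ be closed. If there are arbitrarily long finite $C$-chains, then there is an infinite periodic $C$-chain.
\end{lem}

\begin{proof}
Regard $C$ and $X$ as schemes, with the constructible topology. They are compact Hausdorff spaces, and they are countable because their affine coordinate rings are countable and Noetherian. The projections $p_1,p_2:C\to X$ are continuous. A chain $x_0,\dots,x_n$ gives a probability measure on $C$, namely the average of the point masses at the pairs $(x_i,x_{i+1})$. Its two projections differ by at most $2/n$ in total variation. A weak limit of such measures is a purely atomic probability measure $\mu$ on $C$ with equal projections.

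View each atom $c$ of $\mu$ as an arrow from $p_1(c)$ to $p_2(c)$. Fix one arrow and consider the set of points that can be reached from its head. No arrow leaves this set. Since the projections of $\mu$ agree, no arrow enters it, so it contains the tail of our arrow. Thus there is a directed cycle. Taking closures of its points, we get irreducible varieties $X_i\subseteq X$ and $C_i\subseteq C$, for $i\in\Z/l$, such that $p_1:C_i\to X_i$ and $p_2:C_i\to X_{i+1}$ are dominant.

Choose $\mathbb F_q$ over which $X$, $C$ and all the $X_i$ are defined. Apply Proposition~\ref{prop:Hr} to the two resulting morphisms $\prod_iC_i\to\prod_iX_i$. We obtain a Frobenius power $\Phi$ and points $x_i\in X_i(k)$ with $(x_i,\Phi x_{i+1})\in C$ for all $i\in\Z/l$. Then $z_n=\Phi^n(x_{n\bmod l})$ is a $C$-chain. It is periodic because the $x_i$ are defined over a finite field.
\end{proof}

\section{Linear systems}\label{sect:systems}

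\subsection{Basic facts}

\begin{defn}[Linear system]
A \emph{linear system} $\cV$ over $F$ consists of finite-dimensional $k$-vector spaces $V$ and $V_a$, and linear maps $s_a,t_a:V\to V_a$, for $a\in\cA$. Put
\[
\chi(\cV)=\dim V-\sum_{a\in\cA}\dim V_a .
\]
A \emph{subsystem} $\cW$ consists of subspaces $W\subseteq V$ and $W_a\subseteq V_a$ with $s_aW+t_aW\subseteq W_a$. It has an evident quotient system $\cV/\cW$.

A \emph{solution} of $\cV$ in a right $kF$-module $L$ is an element of the kernel of
\[
\partial_L:V\otimes L\to\bigoplus_aV_a\otimes L,\qquad z\mapsto\big(t_az-(s_az)\cdot a\big)_a .
\]
We say that $\cV$ is \emph{consistent} if it has a nonzero solution in some module. We say that $\cV$ is \emph{solvably consistent} if it has a nonzero solution in a finite-dimensional module on which $F$ acts through a solvable group.
\end{defn}

Since every finitely generated subgroup of $GL_n(k)$ is finite, this solvable group is automatically finite. The following lemma is Higman's linearization trick.

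\begin{lem}\label{lem:Higman}
Let $N\ge1$ and let $M$ be a right $kF$-module presented by $m$ generators and $n$ relations. Then there is a linear system $\cV$ with $\chi(\cV)=m-n$ whose space of solutions in any module $L$ is $\Hom_{kF}(M,L)$.
\end{lem}

\begin{proof}
Choose a finite subtree $U\subseteq T$ containing $1$ and all the group elements that occur in the relations. Replace each generator $x$ by generators $x_g$, for $g\in U$, where $x_1=x$. For every edge $(g,a)$ of $U$ add the relation $x_ga=x_{ga}$. This adds equally many generators and relations, and the old relations become $k$-linear in the new generators.

Every relation can now be written as $\ell\cdot a=\ell'$, where $a\in\cA$ and where $\ell,\ell'$ are $k$-linear combinations of generators. For an old relation we take $\ell=0$ and any $a$. Let the coordinates of $V$ be indexed by the generators, and those of $V_a$ by the relations written with the letter $a$. The forms $\ell$ define $s_a$, and the forms $\ell'$ define $t_a$.
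\end{proof}

\subsection{Reduced systems}

\begin{defn}[Reduced system]
A linear system $\cV$ is \emph{reduced} if:
\begin{enumerate}
\item $\chi(\cV)\in\{0,-1\}$, and $\chi(\cW)\le-1$ for every proper nonzero subsystem $\cW$;
\item all the maps $s_a,t_a$ are surjective;
\item $N\ge2$ and all the spaces $V_a$ are nonzero.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:reduce}
Suppose that every reduced system is solvably consistent. Then every consistent system $\cV$ with $\chi(\cV)\ge-1$ is solvably consistent.
\end{lem}

\begin{proof}
Choose a counterexample $\cV$ with $\dim V+\sum_a\dim V_a$ minimal and, subject to this, with $N$ minimal. We show that $\cV$ is reduced. Note that no subsystem of $\cV$ is solvably consistent.

A system with $\chi>0$ has a nonzero solution in the trivial module $k$. Hence every subsystem of $\cV$ has $\chi\le0$. Suppose that a proper nonzero subsystem $\cW$ has $\chi(\cW)=0$. By minimality $\cW$ is not consistent. Therefore $\cV/\cW$ is consistent, and by minimality it has a nonzero solution in a finite-dimensional module $L$ with solvable action. The map $\partial_L$ of $\cW$ is injective, and so it is bijective, because $\chi(\cW)=0$. It follows that every solution of $\cV/\cW$ in $L$ lifts to a solution of $\cV$. This contradiction proves (1).

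Suppose that some $s_a$ is not surjective. Replace $V_a$ by $s_aV$ and $V$ by $t_a^{-1}(s_aV)$. We get a proper subsystem which contains all the solutions of $\cV$. Its value of $\chi$ is at least $\chi(\cV)$, since $\dim V$ has dropped by no more than $\dim V_a$. This contradicts minimality. The same argument applies to $t_a$, which proves (2).

By consistency $V\ne0$, so by (1) some $V_a$ is nonzero. A letter $a$ with $V_a=0$ imposes no equation, so we could delete it and afterwards let it act trivially. Thus all the $V_a$ are nonzero, by the minimality of $N$. If $\cA=\{a\}$, then (1) and (2) imply that $s_a$ and $t_a$ are bijective. An eigenvector of $s_a^{-1}t_a$ then gives a nonzero solution in a one-dimensional module. Hence $N\ge2$.
\end{proof}

\subsection{Twisted subsystems}

An \emph{$F$-field} is a field extension $\cK$ of $k$ on which $F$ acts by $k$-automorphisms. Then $F$ acts on $V\otimes\cK$ through the second factor. A \emph{twisted subsystem} $\cW$ of $\cV$ over $\cK$ consists of $\cK$-subspaces $W\subseteq V\otimes\cK$ and $W_a\subseteq V_a\otimes\cK$ such that
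\[
s_a(W)+t_a(aW)\subseteq W_a\qquad\text{for all }a\in\cA .
\]
We define $\chi(\cW)$ as before, using dimensions over $\cK$.

\begin{lem}\label{lem:twisted}
Let $\cV$ be reduced. Then $\chi(\cW)\le\chi(\cV)$ for every nonzero twisted subsystem $\cW$ over any $F$-field.
\end{lem}

\begin{proof}
Let $c\ge0$ be the largest value of $\chi$ on twisted subsystems, over all $F$-fields. Let $\cW$ be a twisted subsystem over $\cK$ with $\chi(\cW)=c$. Let $\overline W\subseteq V$ be the smallest subspace with $W\subseteq\overline W\otimes\cK$, and define $\overline W_a$ in the same way. We claim that these spaces form a subsystem $\overline\cW$ with $\chi(\overline\cW)=c$.

Since $k$ is algebraically closed, the tensor product over $k$ of $n$ copies of $\cK$ is a domain. Its fraction field $\cK_n$ is an $F$-field under the diagonal action. Over $\cK_n$ we have $n$ copies $\cW^{(1)},\dots,\cW^{(n)}$ of $\cW$. Twisted subsystems over a fixed field are closed under sums and intersections, and
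\[
\chi(\cW'+\cW'')+\chi(\cW'\cap\cW'')=\chi(\cW')+\chi(\cW'').
\]
By the maximality of $c$, the sum of the $n$ copies therefore has $\chi=c$.

Suppose that $W^{(j+1)}\subseteq W^{(1)}+\dots+W^{(j)}$. The right-hand side is defined over $\cK_j$, which is linearly disjoint over $k$ from the $(j+1)$-st copy of $\cK$. Hence a linear form over $\cK_j$ which vanishes on $W^{(j+1)}$ vanishes on $\overline W$, and the right-hand side contains $\overline W$. Thus the partial sums increase strictly until they reach $\overline W\otimes\cK_n$. The same holds for the spaces $W_a$. Taking $n$ large proves the claim.

All subsystems of $\cV$ have $\chi\le0$, so $c=0$. This proves the lemma if $\chi(\cV)=0$. If $\chi(\cV)=-1$, then only the zero subsystem has $\chi=0$, and by the claim the same is true for twisted subsystems.
\end{proof}

\section{Diagrams and height functions}\label{sect:diagrams}

In this section $\cK$ is an $F$-field and $H$ is a subgroup of finite index in $F$.

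\subsection{Balanced diagrams}

\begin{defn}[Diagram]
An \emph{$H$-diagram} $\cD$ consists of the following data.
\begin{enumerate}
\item A forest, whose vertices and edges we call \emph{nodes} and \emph{links}. Each node is either a \emph{source} or a \emph{target}, and each link joins a source to a target.
\item A finite-dimensional $\cK$-vector space $D_n$ for each node $n$, and a linear map $D_n\to D_{n'}$ for each link from a source $n$ to a target $n'$.
\item A free action of $H$ on the forest, preserving the types of nodes, with finitely many orbits of nodes and links.
\item A semilinear action of $H$ on $\bigoplus_nD_n$ which satisfies $gD_n=D_{gn}$ and commutes with the link maps.
\end{enumerate}
Nodes with $D_n=0$ are always discarded. The sum of the link maps is denoted
\[
d:\bigoplus_{\text{sources}}D_n\to\bigoplus_{\text{targets}}D_n .
\]
\end{defn}

A \emph{subdiagram} is an $H$-invariant family of subspaces $D'_n\subseteq D_n$ respected by the link maps. Its \emph{excess} is
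\[
\ex(\cD')=\sum_{n\in H\backslash\text{sources}}\dim D'_n-\sum_{n\in H\backslash\text{targets}}\dim D'_n .
\]
We call $\cD$ \emph{admissible} if $\ex(\cD')\le\ex(\cD)$ for every subdiagram $\cD'$, and \emph{balanced} if in addition $\ex(\cD)=0$.

The excess of a component of the forest is defined in the same way, using its stabilizer in place of $H$. Since $\cD$ is the direct sum of the orbits of its components, $\cD$ is balanced if and only if every component is balanced with respect to its stabilizer.

\begin{defn}[Heights]
Let $H'\le H$ have finite index and let $\phi:H'\to\Z$ be a homomorphism. A \emph{$\phi$-height} is an integer-valued function $h$ on the nodes with $h(gn)=h(n)+\phi(g)$ for all $g\in H'$. Such functions exist, and any two of them differ by a bounded amount.

We say that $\cD$ is \emph{$\phi$-surjective} if, for every vector $b$ in a target space and every integer $l$, there is $\alpha\in\bigoplus_{\text{sources}}D_n$ such that $b-d\alpha$ is supported on nodes of height at least $l$.
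\end{defn}

\begin{lem}\label{lem:cut}
Every admissible diagram has a balanced subdiagram with the same target spaces.
\end{lem}

\begin{proof}
The zero subdiagram shows that $\ex(\cD)\ge0$. Suppose that $\ex(\cD)>0$. The dimension formula for sums and intersections shows that the subdiagrams of maximal excess are closed under intersection. Let $\cD^0$ be the smallest one. It has positive excess, so $D^0_n\ne0$ for some source $n$.

Replace $D_n$ by a hyperplane which does not contain $D_n^0$, and do the same equivariantly along the orbit of $n$. The resulting diagram has excess $\ex(\cD)-1$. None of its subdiagrams contains $\cD^0$, so it is again admissible. The lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:finite}
If $\cD$ is balanced and all its components have trivial stabilizers, then $d$ is bijective.
\end{lem}

\begin{proof}
Each component is a finite tree of excess zero, so it suffices to prove that $d$ is injective on it. Suppose that $d\alpha=0$, where $\alpha$ is nonzero at exactly $r\ge1$ sources of this component. Consider the subdiagram generated by the lines $\cK\alpha_n$. If a target $n'$ is adjacent to $r_{n'}\ge1$ of these sources, then the corresponding images sum to zero, so they span a space of dimension at most $r_{n'}-1$. In a forest we have $\sum_{n'}(r_{n'}-1)<r$. Thus the subdiagram has positive excess, a contradiction.
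\end{proof}

\subsection{Graded diagrams}

Let $\phi_0:H\to\Z$ be a homomorphism. A \emph{$\phi_0$-filtration} of $\cD$ is a family of decreasing filtrations $(D_n^t)_{t\in\Z}$, with $D_n^t=D_n$ for $t\ll0$ and $D_n^t=0$ for $t\gg0$, such that the link maps preserve the filtrations and
\[
gD_n^t=D_{gn}^{\,t+\phi_0(g)}\qquad\text{for all }g\in H.
\]
The \emph{graded diagram} $\gr\cD$ has a node $(n,t)$ for each nonzero space $D_n^t/D_n^{t+1}$. The nodes $(n,t)$ and $(n',t)$ are linked, by the induced map, whenever $n$ and $n'$ are linked. This is an $H$-diagram under the action $g(n,t)=(gn,t+\phi_0(g))$, and it has the same excess as $\cD$.

\begin{lem}\label{lem:Langton}
Let $\cD$ be balanced. Then for every $\phi_0:H\to\Z$ there is a $\phi_0$-filtration such that $\gr\cD$ is balanced.
\end{lem}

\begin{proof}
Choose representatives $n_1,\dots,n_r$ of the orbits of nodes and put $m=\sum_i\dim D_{n_i}$. There is an integer $C\ge0$ such that every link is a translate of a link from a source $n_i$ to a target $gn_j$ with $|\phi_0(g)|\le C$. We obtain one $\phi_0$-filtration by placing the representative source spaces in degree $0$ and the representative target spaces in degree $C$.

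For any $\phi_0$-filtration put
\[
\varepsilon(t)=\sum_{n_i\text{ a source}}\dim D_{n_i}^t-\sum_{n_i\text{ a target}}\dim D_{n_i}^t .
\]
Since $\ex(\cD)=0$, we have $\varepsilon(t)=0$ for large $|t|$. The filtrations of the spaces $D_{n_i}$ have at most $m$ jumps in total. If none of the jumps lies in $[t-C,t+C]$, then the translates of the spaces $D_{n_i}^t$ form a subdiagram of $\cD$, and so $\varepsilon(t)\le0$. Hence
\[
\sum_t\varepsilon(t)\le(2C+1)m^2 .
\]
Choose a filtration for which the left-hand side is maximal.

Let $\cD'$ be a subdiagram of $\gr\cD$. Define a new $\phi_0$-filtration by taking its term of degree $t+1$ at $n$ to be the preimage of $D'_{(n,t)}$ in $D_n^t$. This changes $\sum_t\varepsilon(t)$ by $\ex(\cD')$. By maximality, $\ex(\cD')\le0$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\cD$ carry a $\phi_0$-filtration. Suppose that $\gr\cD$ is $\phi_1$-surjective, where $\phi_1:H'\to\Z$ and $H'\le H$ has finite index. Then $\cD$ is $(l\phi_0+\phi_1)$-surjective for all sufficiently large integers $l$.
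\end{lem}

\begin{proof}
Split the filtrations equivariantly. This identifies the total spaces of $\cD$ and $\gr\cD$. We then have $d=d_0+d_+$, where $d_0$ is the map of $\gr\cD$ and $d_+$ strictly raises the degree $t$. Let $h_1$ be a $\phi_1$-height on $\cD$. Then $(n,t)\mapsto h_1(n)$ is a $\phi_1$-height on $\gr\cD$. Put $\eta(n,t)=lt+h_1(n)$.

Let $b$ be a vector at a target $(n,t)$. Choose $\alpha$ such that $b-d_0\alpha$ is supported where $h_1>h_1(n)$. We may take $\alpha$ homogeneous of degree $t$. Then $d_+\alpha$ is supported on finitely many nodes, all of degree greater than $t$. So, for large $l$, the vector $b-d\alpha$ is supported where $\eta>\eta(n,t)$.

It is enough to arrange this for a basis at one target from each of the finitely many $H'$-orbits. Therefore all sufficiently large $l$ work for all $b$ at once. By iteration, $b$ is congruent modulo the image of $d$ to vectors supported where $\eta$ is arbitrarily large. Finally, $\eta(n,t)$ differs by a bounded amount from the value at $n$ of an $(l\phi_0+\phi_1)$-height, since the difference is $H'$-invariant.
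\end{proof}

\subsection{Finding a height function}

Recall the subgroups $H_i$ from Notation~\ref{not:tower}.

\begin{prop}\label{prop:fiber}
Let $\cD$ be an admissible $F$-diagram, where $N\ge1$. Then there exist $i\ge0$ and a nonzero homomorphism $\phi:H_i\to\Z$ such that $\cD$ is both $\phi$-surjective and $(-\phi)$-surjective.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cut} we may assume that $\cD$ is balanced. If $\cD$ is $0$-surjective, then $d$ is onto and every $\phi$ works. So we may ignore the requirement that $\phi\ne0$.

Call a pair $(\cD_+,\cD_-)$ of balanced $H_i$-diagrams \emph{good} if there are $j\ge i$ and $\phi:H_j\to\Z$ such that $\cD_\pm$ is $(\pm\phi)$-surjective. We must show that $(\cD,\cD)$ is good. If all components of both diagrams have trivial stabilizers, then the pair is good by Lemma~\ref{lem:finite}. Otherwise we perform one of two moves.

\smallskip
{\bf Move 1.} If the stabilizer of some component is not contained in $H_{i+1}$, choose $\phi_0:H_i\to\Z$ which does not vanish on it. Replace $\cD_\pm$ by a balanced graded diagram associated with a $(\pm\phi_0)$-filtration, as provided by Lemma~\ref{lem:Langton}.

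{\bf Move 2.} If all the stabilizers lie in $H_{i+1}$, regard $\cD_\pm$ as $H_{i+1}$-diagrams. The components and their stabilizers are unchanged, so the diagrams remain balanced.
\smallskip

If the new pair is good, then so is the old one. For Move~1 this is Lemma~\ref{lem:lift}, applied to both diagrams with the same $l$, and for Move~2 it is clear. It remains to show that the process stops.

Let $\Sigma$ be a component with stabilizer $G\ne1$. Since the action is free, $\Sigma$ has at least one link. Define its \emph{complexity} $c(\Sigma)$ to be the sum of the products $\dim D_n\cdot\dim D_{n'}$ over the $G$-orbits of links $(n,n')$ in $\Sigma$. In Move~1 the term $\dim D_n\cdot\dim D_{n'}$ is replaced by
\[
\sum_t\dim(D_n^t/D_n^{t+1})\cdot\dim(D_{n'}^t/D_{n'}^{t+1}).
\]
This is strictly smaller, unless $D_n$ and $D_{n'}$ are concentrated in one common degree. If the latter happens at every link of $\Sigma$, then all of $\Sigma$ lies in a single degree, and hence $\phi_0(G)=0$. We draw two conclusions.
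\begin{enumerate}
\item[(a)] A component lying over $\Sigma$ has stabilizer contained in $G$. It either has smaller complexity than $\Sigma$, or has the same complexity and the same stabilizer.
\item[(b)] Move~1 strictly decreases the sum of the products $\dim D_n\cdot\dim D_{n'}$ over all $H_i$-orbits of links of the two diagrams.
\end{enumerate}

Suppose that the process never stops. By (b), Move~2 occurs infinitely often, so $i\to\infty$. By (a), the largest complexity of a component with nontrivial stabilizer is constant from some stage on. At that stage there are finitely many conjugacy classes of nontrivial stabilizers. By (a) again, one of these classes is represented at each later stage. As the $H_i$ are normal, some nontrivial subgroup lies in all of them, which is impossible.
\end{proof}

\section{Projective solutions}\label{sect:solutions}

Throughout this section $\cV$ is a reduced system.

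\subsection{Solutions on trees}

Let $P\subseteq\PP(V)$ be the nonempty open set of lines on which none of the maps $s_a,t_a$ vanishes. These maps are surjective, so they induce smooth morphisms $\sigma_a,\tau_a:P\to\PP(V_a)$.

\begin{defn}[$E$-solution]
Let $U$ be a set of vertices and $E$ a set of edges of a Schreier graph of $F$. An \emph{$E$-solution} on $U$ is a family $x=(x_v)_{v\in U}$ of points of $P$, over an extension field of $k$, such that
\[
\sigma_a(x_v)=\tau_a(x_{va})\tag{$\dagger$}
\]
for every edge $(v,a)\in E$ with both ends in $U$. For finite $U$, these equations define a closed subscheme $Z(U,E)$ of $P^U$. We write $Z(U)$ when $E$ is the set of all edges.
\end{defn}

Given such an $x$, let $A_v$ be the tangent space of $P$ at $x_v$. For an edge $e=(v,a)$ as above, let $B_e$ be the tangent space of $\PP(V_a)$ at the point $(\dagger)$. The \emph{linearization} at $x$ is the map
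\[
d_x:\bigoplus_vA_v\to\bigoplus_eB_e,\qquad(d_x\alpha)_{(v,a)}=d\tau_a(\alpha_{va})-d\sigma_a(\alpha_v).
\]
For finite $U$ its kernel is the tangent space of $Z(U,E)$ at $x$. If $d_x$ is onto, then $Z(U,E)$ is smooth at $x$.

The \emph{$E$-components} of $U$ are the components of the graph obtained from $U$ by deleting the edges that are not in $E$.

\begin{lem}\label{lem:tree}
Suppose that $U$ spans a finite tree. Then:
\begin{enumerate}
\item $Z(U,E)$ is a smooth irreducible variety, equal to the product of the varieties $Z(\Sigma)$ over the $E$-components $\Sigma$ of $U$.
\item For every subtree $U'\subseteq U$, the restriction $Z(U,E)\to Z(U',E)$ is dominant.
\item Let $\beta:Z(U,E)\to P^{U''}$ be the restriction to an arbitrary subset $U''\subseteq U$. If $y\in Z(U,E)$ restricts to a generic point of each $Z(\Sigma)$, then the rank of $d\beta$ at $y$ equals the dimension of the image of $\beta$.
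\end{enumerate}
\end{lem}

\begin{proof}
The product decomposition is clear, and it reduces all the statements to the case where $E$ contains every edge. Let $V(U)$ be the vector space of maps $\psi:U\to V$ with $s_a\psi_v=t_a\psi_{va}$ along every edge. Since $s_a$ and $t_a$ are onto, the restriction $V(U)\to V(U')$ is onto for every subtree $U'$.

Given a point of $Z(U)$, a vector spanning one of the lines $x_v$ propagates uniquely along the tree to an element of $V(U)$ whose values span all of these lines. This identifies $Z(U)$ with the nonempty open subset of $\PP(V(U))$ on which all $s_a\psi_v$ and $t_a\psi_v$ are nonzero. Statements (1) and (2) follow.

The fiber of $\beta$ through $y=[\psi]$ is open in the projectivization of
\[
\{\psi'\in V(U)\otimes\Omega:\ \psi'_v\in\Omega\psi_v\text{ for all }v\in U''\},
\]
and the kernel of $d\beta$ at $y$ is the tangent space of this projective space. Thus the kernel and the fiber have the same dimension. Since $y$ is generic, this proves (3).
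\end{proof}

\subsection{The linearized equations}

By Lemma~\ref{lem:tree} the function fields $k(Z(U))$, for finite subtrees $U\subseteq T$, form a direct system. Let $\cK$ be its limit. There is a tautological family $\xi=(\xi_v)_{v\in F}$ of points of $P(\cK)$ which satisfies $(\dagger)$ along every edge of $T$. Translation of subtrees makes $\cK$ an $F$-field, with $g\xi_v=\xi_{gv}$.

The linearization at $\xi$ is thus the map $d$ of an $F$-diagram $\cD$. Its sources are the vertices of $T$, carrying the spaces $A_v$, and its targets are the edges of $T$, carrying the spaces $B_e$.

\begin{lem}\label{lem:adm}
The diagram $\cD$ is admissible.
\end{lem}

\begin{proof}
We have $A_1=\Hom_\cK(\xi_1,(V\otimes\cK)/\xi_1)$. So the subspaces of $A_1$ correspond to the subspaces of $V\otimes\cK$ containing the line $\xi_1$, with dimension larger by one. The same applies to the spaces $B_{(1,a)}$. In this way a subdiagram $\cD'$ gives a nonzero twisted subsystem $\cW$, and
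\[
\ex(\cD')=\chi(\cW)+N-1\le\chi(\cV)+N-1=\ex(\cD)
\]
by Lemma~\ref{lem:twisted}.
\end{proof}

\begin{conv}\label{conv:Y}
Apply Proposition~\ref{prop:fiber} to $\cD$, obtaining a nonzero homomorphism $\phi:H_i\to\Z$. Choose $h:F\to\Z$ with $h(gv)=h(v)+\phi(g)$ for $g\in H_i$, and put $h(e)=h(o(e))$ for every edge $e$. Let $\lambda\ge1$ be an integer which bounds the difference of the values of $h$ at adjacent vertices.

For every edge $e$ of $T$ and every $b\in B_e$ there are finitely supported vectors $\alpha^\pm$ such that
\[
b-d_\xi\alpha^\pm\ \text{ is supported on edges $e'$ with }\ \pm\big(h(e')-h(e)\big)>0.\tag{$\ddagger$}
\]
Choose them first for bases at finitely many edges representing the $H_i$-orbits. We see that there is an integer $R\ge2$ such that $\alpha^\pm$ can always be taken with support in $\Ball(o(e),R-1)$.

Put $\rho=4R+4\lambda R^2$. Choose $j\ge i$ such that $H_j\backslash T$ has girth greater than $2\rho+1$, and let
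\[
Y=(H_j\cap\ker\phi)\backslash T .
\]
Then $Y$ is an infinite cyclic cover of the finite graph $H_j\backslash T$. The function $h$ descends to $Y$, and every ball of radius $\rho$ in $Y$ spans a tree which lifts to a ball in $T$.
\end{conv}

\begin{lem}\label{lem:push}
Let $E$ be a set of edges of $Y$, let $e\in E$, and put $U=\Ball(o(e),R)$. Let $x$ be an $E$-solution over $\Omega$, on a set containing $U$, which restricts to a generic point of $Z(U,E)$. Then for every $b\in B_e$ there are vectors $\alpha^\pm$, supported in $\Ball(o(e),R-1)$, which satisfy $(\ddagger)$ with $d_x$ in place of $d_\xi$.
\end{lem}

\begin{proof}
Lift $U$ to $T$ and let $\Sigma$ be the $E$-component of $U$ containing $e$. Take the vectors $\alpha^\pm$ from Convention~\ref{conv:Y} and replace their values outside $\Sigma$ by zero. This does not change $d_\xi\alpha^\pm$ on the edges of $\Sigma$. So the conclusion holds for the linearization at $\xi|_\Sigma$, with vectors supported in $\Sigma\cap\Ball(o(e),R-1)$.

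This conclusion is a condition on the ranks of matrices with entries in $k(Z(\Sigma))$. It therefore also holds at the generic point $x|_\Sigma$. Finally, an edge of $E$ which is not in $\Sigma$ has no endpoint in $\Sigma\cap\Ball(o(e),R-1)$, so it is unaffected by these vectors.
\end{proof}

\subsection{Solutions on the infinite cyclic cover}

Let $E$ be a finite set of edges of $Y$ and let $r\le\rho$. An $E$-solution on all of $Y$, over $\Omega$, is \emph{$r$-generic} if its restriction to every ball $U$ of radius $r$ is a generic point of $Z(U,E)$. Adding one equation will lower the radius of genericity from $3R$ to $R$. The next lemma restores it.

\begin{lem}\label{lem:improve}
If there is an $R$-generic $E$-solution, then there is a $3R$-generic $E$-solution.
\end{lem}

\begin{proof}
Let $x$ be $R$-generic. Given $e\in E$ and $b\in B_e$, apply Lemma~\ref{lem:push} with the sign $+$. Apply it again to each component of the remainder $b-d_x\alpha^+$, and continue in this way. An edge $e'$ treated in round $n\ge0$ satisfies
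\[
h(e')\ge h(e)+n\qquad\text{and}\qquad\operatorname{dist}(o(e),o(e'))\le nR .
\]
As $E$ is finite, the procedure ends and expresses $b$ as $d_x\alpha$. We call this \emph{pushing $b$ up}. Using the sign $-$ we can likewise \emph{push $b$ down}. In particular, $d_x$ is onto.

\smallskip
{\bf Claim.} Let $U=\Ball(v,3R)$. Then every tangent vector to $Z(U,E)$ at $x|_U$ extends to an element of $\ker d_x$.
\smallskip

The maps $d\sigma_a$ and $d\tau_a$ are onto. So we can extend the given vector outwards over the tree $\Ball(v,\rho)$, satisfying the linearized equations of all the edges of $E$ in this tree. Extend it by zero elsewhere and call the result $\alpha$. Then $d_x\alpha$ is supported on edges $e$ with $\operatorname{dist}(v,o(e))\ge\rho$.

Push the component of $d_x\alpha$ at $e$ up if $h(e)\ge h(v)$, and down otherwise. An edge $e'$ treated in round $n$ has $|h(e')-h(v)|\ge n$, and therefore
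\[
\operatorname{dist}(v,o(e'))\ge\max\{\rho-nR,\ n/\lambda\}\ge4R .
\]
The vector used at $e'$ is supported within distance $R-1$ of $o(e')$, so it vanishes on $U$. Subtracting all these vectors from $\alpha$ proves the Claim.

Let $U_E$ be the finite set of endpoints of the edges of $E$. Since $d_x$ is onto, $Z(U_E,E)$ is smooth at the restriction of $x$. Let $Z_0$ be its irreducible component through this point. For every ball $U$ of radius $3R$ we have
\[
Z(U,E)=Z(U\cap U_E,E)\times P^{\,U\setminus U_E},
\]
so the first factor is smooth and irreducible. By the Claim, the restriction map $Z_0\to Z(U\cap U_E,E)$ has surjective differential at a smooth point. Hence it is dominant. A generic point of $Z_0$, together with independent generic points of $P$ at all the other vertices, is therefore a $3R$-generic $E$-solution.
\end{proof}

\begin{lem}\label{lem:add}
Let $e\notin E$ be an edge with $h(e)\ge h(e')$ for all $e'\in E$. If there is a $3R$-generic $E$-solution, then there is an $R$-generic $(E\cup\{e\})$-solution.
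\end{lem}

\begin{proof}
Let $x$ be a $3R$-generic $E$-solution. Put $U=\Ball(o(e),3R)$ and $U'=\Ball(o(e),R)$. Consider the smooth irreducible varieties
\[
Z'=Z(U,E\cup\{e\})\subseteq Z=Z(U,E)
\]
and the restriction map $\beta:Z\to P^{\,U\setminus U'}$. We first show that $\beta(Z')$ and $\beta(Z)$ have the same closure.

Let $y$ be a generic point of $Z'$. The tangent space $T_yZ'$ is the kernel of the map $T_yZ\to B_e$ given by the linearized equation of $e$. Apply Lemma~\ref{lem:push} to $y$ and $E\cup\{e\}$, with the sign $+$. No edge of $E$ is higher than $e$, so the remainder in $(\ddagger)$ vanishes. Thus the vectors of $T_yZ$ which are supported in $U'$ already map onto $B_e$. These vectors are killed by $d\beta$, and hence
\[
d\beta(T_yZ')=d\beta(T_yZ).
\]
By Lemma~\ref{lem:tree}(2), $y$ restricts to a generic point on each $E$-component of $U$. So Lemma~\ref{lem:tree}(3) gives $\dim d\beta(T_yZ)=\dim\beta(Z)$. Since $y$ is generic in $Z'$, we also have $\dim d\beta(T_yZ')\le\dim\beta(Z')$. It follows that the two irreducible closures coincide.

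Now $\beta(y)$ and $\beta(x|_U)$ are generic points of the same variety. After applying an automorphism of $\Omega$ to $y$, we may assume that they are equal. Replace $x$ by $y$ on $U$. This changes $x$ only on $U'$, and every edge meeting $U'$ lies in $U$. Hence the result is an $(E\cup\{e\})$-solution.

A ball of radius $R$ either misses $U'$ or is contained in $U$. In the first case neither the solution nor the equations have changed on it. In the second case the new solution is generic on it by Lemma~\ref{lem:tree}(2).
\end{proof}

\begin{prop}\label{prop:strip}
For every finite set $E$ of edges of $Y$ there is an $E$-solution on $Y$.
\end{prop}

\begin{proof}
Independent generic points of $P$ form an $R$-generic $\varnothing$-solution. Add the edges of $E$ one at a time, in order of nondecreasing height, applying Lemma~\ref{lem:improve} and then Lemma~\ref{lem:add} at each step.
\end{proof}

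\section{Solvable quotients and closed subgroups}

\subsection{The proof of Theorem~\ref{thm:C}}

\begin{thm}\label{thm:reduced}
Every reduced linear system is solvably consistent.
\end{thm}

\begin{proof}
We keep the notation of Convention~\ref{conv:Y}. Choose $l\ge\lambda$ in $\phi(H_j)$, and let $U_n$ be the set of vertices $v$ of $Y$ with $nl\le h(v)<(n+1)l$. The sets $U_n$ are finite, and a single deck transformation of $Y$ carries each $U_n$ to $U_{n+1}$. Every edge of $Y$ has both ends in some $U_n\cup U_{n+1}$.

Put $X=P^{U_0}$ and regard $C=Z(U_0\cup U_1)$ as a closed subset of $X\times X$. By Proposition~\ref{prop:strip}, each scheme $Z(U_0\cup\dots\cup U_n)$ is nonempty, so it has a $k$-point. Thus there are arbitrarily long $C$-chains, and Lemma~\ref{lem:periodic} gives a periodic one, say of period $r$. It descends to a family $(x_v)$ in $P(k)$ which satisfies $(\dagger)$ along every edge of the finite graph $Q\backslash T$, where
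\[
Q=\{g\in H_j:\ \phi(g)\in rl\,\Z\}.
\]

Choose vectors $\psi_v\in V$ spanning the lines $x_v$. There are scalars $c(v,a)\in k^\times$ with $t_a\psi_{va}=c(v,a)\,s_a\psi_v$. Let $L$ be the vector space with basis $(u_v)_{v\in Q\backslash F}$, and make it a right $kF$-module by
\[
u_v\cdot a=c(v,a)\,u_{va}.
\]
Then $z=\sum_v\psi_v\otimes u_v$ is a nonzero solution in $L$. The normal subgroup $[H_j,H_j]$ of $F$ lies in $Q$, so it acts on $L$ by diagonal matrices. Since $F/[H_j,H_j]$ is solvable, so is the image of $F$ in $GL(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\cV$ be the system associated to $M$ by Lemma~\ref{lem:Higman}. Then $\chi(\cV)\ge-1$, and the identity map of $M$ shows that $\cV$ is consistent. By Lemma~\ref{lem:reduce} and Theorem~\ref{thm:reduced}, there is a nonzero homomorphism from $M$ to a finite-dimensional module on which $F$ acts through a finite solvable group. Its image is the required quotient.
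\end{proof}

\subsection{The proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

\begin{thm}\label{thm:dense}
Let $F$ be free of rank $N\ge1$ and let $S$ be a proper subgroup with $\rk S\le N+1$. Then $S$ is not dense in the prosolvable topology of $F$.
\end{thm}

\begin{proof}
The augmentation ideal $I$ of $kF$ is a free right module of rank $N$. Let $I_S\subseteq I$ be the right ideal generated by the elements $s-1$, where $s$ runs through a basis of $S$. Then $kF/I_S$ is the permutation module on $S\backslash F$. Since $S\ne F$, the module $M=I/I_S$ is nonzero. It has $N$ generators and at most $N+1$ relations.

Let $\theta:M\to L$ be a quotient given by Theorem~\ref{thm:C}, and put $\delta(g)=\theta(g-1+I_S)$. Then $\delta(gg')=\delta(g)g'+\delta(g')$, so the formula
\[
x\ast g=xg+\delta(g)
\]
defines an affine action of $F$ on $L$. The image of $F$ in the affine group is solvable, because its linear part is. It is finite, because it is a finitely generated linear group over $k$. Thus the stabilizer of $0$ is open and closed in the prosolvable topology. It contains $S$, and it is proper because $\theta\ne0$.
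\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:RZ}, $\cl(S)$ is a free group of finite rank in whose own prosolvable topology $S$ is dense. If $S\ne\cl(S)$, then Theorem~\ref{thm:dense} gives $\rk S\ge\rk\cl(S)+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\rk S\le3$ and that $S$ is not closed. By Theorem~\ref{thm:A}, $\cl(S)$ has rank at most one. Then $S$ is cyclic, and the same theorem gives $\rk\cl(S)\le-1$, which is absurd.
\end{proof}

\begin{exmp}\label{ex:sharp}
Let $F=F(a,b)$.

(1) Let $S$ be the preimage of the alternating group $\operatorname{Alt}(4)$ under an epimorphism $F\to\operatorname{Alt}(5)$. It has index five and rank six. A normal subgroup of $F$ with solvable quotient maps onto $\operatorname{Alt}(5)$, so its product with $S$ is $F$. Hence $S$ is dense, and Theorem~\ref{thm:B} fails for six generators.

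(2) Let $q\ge4$ be a power of $p$, and let $F$ act on $M=k^2$ through an epimorphism $F\to SL_2(\mathbb F_q)$. Then $M$ is presented by two basis vectors and the four relations which give their images under $a$ and $b$. The module $M$ is simple and $SL_2(\mathbb F_q)$ is not solvable. Hence $m+1$ cannot be replaced by $m+2$ in Theorem~\ref{thm:C}.
\end{exmp}

\section{Open problems}\label{sect:op}

By Theorem~\ref{thm:B} and Example~\ref{ex:sharp}, the least rank of a subgroup which is not prosolvably closed is four, five or six. By Theorem~\ref{thm:A}, a subgroup of rank four is either closed or dense in a subgroup of rank two. The first undecided case is therefore the following.

\begin{prob}
Does $F(a,b)$ have a proper subgroup of rank four which is dense in the prosolvable topology?
\end{prob}

For such a subgroup the associated linear system has $\chi=-2$, so the equations $(\dagger)$ outnumber the unknowns. Example~\ref{ex:sharp}(2) shows that a negative answer would have to use more than the numbers of generators and relations of the module $I/I_S$.

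Herwig and Lascar~\cite{HL} related the extension problem for partial automorphisms of finite tournaments to the topology defined by the finite groups of odd order. A subgroup which is closed in that topology contains $g$ whenever it contains $g^2$.

\begin{prob}
Let $S\le F$ have rank at most three, and suppose that $g^2\in S$ implies $g\in S$. Is $S$ closed in the topology defined by the finite groups of odd order?
\end{prob}

The tower $(H_i)$ could be replaced by one of $3$-power indices. However, our proof controls neither the parity of the period in Lemma~\ref{lem:periodic} nor the orders of the scalars $c(v,a)$.

Finally, the homomorphism in Theorem~\ref{thm:B} can be found by enumerating finite solvable quotients, but we have given no estimate for the length of this search.

\begin{prob}
Bound the order of the smallest solvable group in Theorem~\ref{thm:B} in terms of the lengths of $g$ and of the generators of $S$.
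\end{prob}

\end{document}
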